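\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\title{Hardness of Linear Classification via Thin Slabs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Hardness of Linear Classification via Thin Slabs}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{halfspace discrepancy, affine degeneracy, conditional lower bounds}

\usepackage{amsmath,amssymb,xspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MaxH}{\textnormal{\textsc{MaxHalfspace}}\xspace}
\newcommand{\AD}{\textnormal{\textsc{AffineDegeneracy}}\xspace}
\newcommand{\kSum}{\textnormal{$k$-\textsc{Sum}}\xspace}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\maketitle

\begin{abstract}
Munteanu, Omlor, and Phillips (SoCG 2026) showed that, under the Affine Degeneracy conjecture, Maximum Halfspace Discrepancy in $\R^d$ has no exact algorithm with runtime $O(n^{d-c})$ and no $\eps$-approximation with runtime $O(1/\eps^{d-c})$, for any $c>0$. We give a short geometric proof of this theorem. If the blue points are a translate of the red points, then the discrepancy of a halfspace counts the red points in a slab, and a thin slab has too little volume inside the bounding cube to hold a full-dimensional lattice simplex. This replaces the whole perturbation analysis of inverse matrices in the original proof. The slab formula also yields short proofs of the accompanying bounds from $k$-Sum and for sidedness queries.
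\end{abstract}

\section{Introduction}\label{sec:intro}

\subparagraph{Linear Classification.}
Let $R$ and $B$ be sets of red and blue points in $\R^d$, with $n$ points in total. For a halfspace $h=h_{w,\xi}=\{x\in\R^d\mid\langle w,x\rangle\geq\xi\}$ let
\[
  \phi(h)=|h\cap R|-|h\cap B|.
\]
The classifier that predicts red exactly on $h$ makes $|R|-\phi(h)$ mistakes. Finding a best linear classifier, or a nearly best one, thus leads to two problems.
\begin{itemize}
  \item \MaxH: given $R$ and $B$, return a halfspace that maximizes $\phi$.
  \item $\eps$-\MaxH: given also $\eps\in(0,1)$, return a halfspace whose value is within $\eps n$ of the maximum.
\end{itemize}
They can be solved in time $O(n^d)$~\cite{DEM96} and $O(n+\eps^{-d}\log^4(1/\eps))$~\cite{MP21}, respectively. We work in the real RAM model and assume $d\geq2$, since for $d=1$ the lower bounds in question only exclude sublinear time. The dimension is fixed, except in \Cref{rem:uniform}.

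\subparagraph{Conditional Hardness.}
The evidence that the exponent $d$ is optimal comes from the \underline{\AD problem}: given a set $X$ of $m$ points in $\Z^d$, decide whether $X$ is \emph{degenerate}, meaning that some hyperplane contains $d+1$ of its points. Algorithms that use only sidedness queries need $\Omega(m^d)$ of them~\cite{ES95,Eri99}, which suggests the following.

\begin{conjecture}[Affine Degeneracy conjecture]\label{con:ad}
For no $c>0$ can \AD on $m$ points in $\Z^d$ be solved in time $O(m^{d-c})$.
\end{conjecture}

A second base problem is the \underline{\kSum problem}: given a set $A$ of $m$ integers, decide whether $k$ of them, with repetitions allowed, have sum zero. Its exponent was long conjectured to be $\lceil k/2\rceil$. This has recently been refuted for $k=3$~\cite{AVW26} and then for all odd $k$~\cite{CIMY26}. We know of no refutation of the Affine Degeneracy conjecture.

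\subsection{Our Results}

\subparagraph{Affine Degeneracy Hardness.}
Our contribution is a simpler proof of the main theorem of Munteanu, Omlor, and Phillips~\cite{MOP26}. The proof relies on no outside result.

\begin{theorem}[informal version of \Cref{thm:main}]
Under the Affine Degeneracy conjecture, and for every $c>0$, \MaxH cannot be solved in time $O(n^{d-c})$ and $\eps$-\MaxH cannot be solved in time $O(1/\eps^{d-c})$, even if $|R|=|B|$.
\end{theorem}

\subparagraph{\texorpdfstring{$k$}{k}-Sum and Sidedness Query Hardness.}
Two more bounds are stated in~\cite{MOP26}: one with exponent $\lceil(d+1)/2\rceil$ conditioned on \kSum, and an unconditional one with exponent $d$ for sidedness queries. For completeness we recover them in \Cref{thm:ksum,thm:side}. Neither is needed for the main theorem.

\subsubsection{Technical Overview}

\paragraph*{The Original Argument}
The reduction of~\cite{MOP26} replaces each point of $X$ by a close red--blue pair, and we keep this idea. The difficulty is to show that if a hyperplane splits $d+1$ pairs, then the underlying points lie exactly on some hyperplane. The original proof compares the splitting hyperplane with the one through $d$ of the points. It assumes that these points are linearly independent and writes both normal vectors using inverse matrices. It then bounds their difference through the adjugate, Hadamard's inequality, the Sherman--Morrison formula, and three error estimates.

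\paragraph*{The Volume Argument}
We do not compare two hyperplanes, or solve for either one. All pairs are translates of each other, so the points whose pairs are split are those in a slab. A slab is convex, so with $d+1$ points it contains their simplex. The volume of this simplex is an integer multiple of $1/d!$, and if the slab is thin then the multiple must be zero. This takes one inequality and no independence assumption.

A hyperplane that is parallel to the shift splits no pair, so we try all $d$ coordinate directions. This also settles a case that is not treated in~\cite{MOP26}, where the shift is always along the first axis. For the degenerate set $\{(0,0),(1,0),(2,0)\}$, that shift gives six collinear points of alternating colors, and $\phi$ is at most $1$ rather than at least $3$.

\subsection{Implications for Discrepancy}
In discrepancy theory one maximizes $|\phi|$ instead of $\phi$. The input points outside a halfspace are cut out by another halfspace, and if $|R|=|B|$ then the two have opposite values. Thus $\max|\phi|=\max\phi$ on our instances and, as in~\cite{MOP26}, the bounds apply to both objectives.

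\subsection{Additional Related Work}

\subparagraph{Reductions by Close Pairs.}
The reductions of~\cite{MOP26} extend planar $3$-\textsc{Sum} reductions due to Gajentaan and Overmars~\cite{GO95} and Matheny and Phillips~\cite{MP21}. The \kSum bound for the approximate problem was found independently by Ferreira Pinto, Palit, and Raskhodnikova~\cite{FPR25}. Close pairs and slabs also occur in a recent reduction by Petru\v{c}e\c{n}a~\cite{Pet26} from \AD to a different problem, that of covering the most points by a unit ball.

\subparagraph{The Simplex Lemma.}
The volume step is classical in Diophantine approximation, where it shows that the rational points of bounded denominator in a convex set of small volume lie on a hyperplane. It is known there as the \emph{simplex lemma} and goes back to Davenport and Schmidt; see~\cite[Lemma~4]{KTV06} and~\cite[Section~4]{Fis06}. What we add is the observation that, once discrepancy is read as a count in a slab, this step is all that the reduction needs.

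\section{Halfspace Discrepancy Lower Bounds via Thin Slabs}\label{sec:formal}

We write $[d]=\{1,\ldots,d\}$, and $e_j$ for the $j$-th standard basis vector.

\subsection{Affine Degeneracy Hardness}\label{sec:main}

\begin{theorem}[\cite{MOP26}]\label{thm:main}
Suppose that for no $c>0$ can \AD on $m$ points in $\Z^d$ be solved in time $O(m^{d-c})$. Then for no $c>0$ is there an algorithm that, on all inputs $R,B\subset\R^d$ with $|R|=|B|=n/2$, solves
\begin{itemize}
  \item \MaxH in time $O((n/2)^{d-c})$, or
  \item $\eps$-\MaxH in time $O(1/\eps^{d-c})$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $X\subset\Z^d$ consist of $m>d$ points. Let $N\geq1$ be the largest absolute value of a coordinate in $X$, and set $\gamma=(2dN)^{-d}$.

\subparagraph*{The Construction.}
For each $j\in[d]$ we form the instance $R=X$, $B=X-\gamma e_j$, which has $n=2m$ distinct points, and we call its objective $\phi_j$. A halfspace $h=h_{w,\xi}$ contains the red point $x$ if and only if $\langle w,x\rangle\geq\xi$, and it contains the blue point $x-\gamma e_j$ if and only if $\langle w,x\rangle\geq\xi+\gamma w_j$. Hence $\phi_j(h)\leq0$ when $w_j\leq0$, and when $w_j>0$ we have
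\begin{equation}\label{eq:slab}
  \phi_j(h)=|X\cap S|\qquad\text{for the slab}\quad
  S=\{x\in\R^d\mid \xi\leq\langle w,x\rangle<\xi+\gamma w_j\}.
\end{equation}
We claim that $X$ is degenerate if and only if $\phi_j(h)\geq d+1$ for some $j$ and $h$.

\subparagraph*{Showing Degeneracy implies Large Discrepancy.}
Let $d+1$ points of $X$ satisfy $\langle w,x\rangle=\xi$, where $w\neq0$. After negating the equation if necessary, some $w_j$ is positive. These points then lie in $S$, so $\phi_j(h_{w,\xi})\geq d+1$.

\subparagraph*{Showing Large Discrepancy implies Degeneracy.}
Let $\phi_j(h)\geq d+1$. Then $w_j>0$, and $S$ contains distinct points $x_0,\ldots,x_d\in X$. By convexity, their convex hull $\Delta$ lies in $S\cap[-N,N]^d$. Every line parallel to $e_j$ meets $S$ in an interval of length $\gamma$, and therefore
\[
  |\det(x_1-x_0,\ldots,x_d-x_0)| \;=\; d!\,\vol(\Delta)\;\leq\; d!\,\gamma\,(2N)^{d-1}\;<\;1 .
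\]
The determinant is an integer, so it is zero, and $x_0,\ldots,x_d$ lie on a hyperplane.

\subparagraph*{Cost of the Reduction.}
Suppose that one of the two algorithms exists, where we may assume $c\leq1$. Since $\phi_j$ takes integer values, the second algorithm returns an exact maximizer when run with $\eps=1/(n+1)$. So in either case we can maximize each of $\phi_1,\ldots,\phi_d$ in time $O(m^{d-c})$. Building the instances and evaluating the returned halfspaces takes time $O(d^2m)$. By the claim, this solves \AD in time $O(m^{d-c})$, a contradiction.
\end{proof}

Scaling by $1/\gamma$ makes the instances integral, with $O(d\log(dN))$ bits per coordinate as in~\cite{MOP26}. The reduction also preserves the success probability of a randomized algorithm, because one successful call detects a degenerate input and no halfspace can wrongly certify one. The next two remarks show that nothing is lost by using $d$ directions.

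\begin{remark}[Unbounded dimension]\label{rem:uniform}
\Cref{thm:main} remains true if $d$ is part of the input and neither $c$ nor the hidden constants may depend on it. The reduction then takes time $O(d(2m+1)^{d-c}+d^2m)=O(6^dm^{d-c})$, which is $O(m^{d-c/2})$ if $6^d\leq m^{c/2}$. Otherwise $m^2<6^{4d/c}$, and we test all $(d+1)$-subsets directly. This takes time $O(d^3m^{d+1}/(d+1)!)=O(m^{d-1})$, because $d^3\,6^{4d/c}/(d+1)!$ is bounded in $d$.
\end{remark}

\begin{remark}[A single instance]
Any $d+1$ affinely dependent points of $X$ lie on a hyperplane whose directions are spanned by $d-1$ vectors, each a difference of two of the points or a standard basis vector. The cofactors of these vectors form an integer normal $w\neq0$ with $\|w\|_\infty<M:=(2dN)^d$. For $v=(1,M,\ldots,M^{d-1})$ we have $\langle w,v\rangle\neq0$, since the first nonzero coordinate of $w$ is not divisible by $M$. The unimodular shear $x\mapsto x-\langle x,e_1\rangle(v-e_1)$ sends $v$ to $e_1$. If we apply it to $X$ before choosing $N$ and $\gamma$, then the instance with $j=1$ suffices.
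\end{remark}

\subsection{\texorpdfstring{$k$}{k}-Sum Hardness}\label{sec:ksum}

Equation~\eqref{eq:slab} holds for every finite $X\subset\R^d$ and every $\gamma>0$. We apply it to a variant of the gadget of $k$ parallel lines from~\cite{MOP26}; see also~\cite{FPR25}. In view of~\cite{CIMY26}, the resulting statement is now of interest for even $k$.

\begin{theorem}[\cite{MOP26}]\label{thm:ksum}
Let $k=d+1$, and suppose that for no $c>0$ can \kSum on $m$ integers be solved in time $O(m^{\lceil k/2\rceil-c})$. Then for no $c>0$ is there an algorithm that, on all inputs $R,B\subset\R^d$ with $|R|=|B|=n/2$, solves
\begin{itemize}
  \item \MaxH in time $O((n/(2k))^{\lceil k/2\rceil-c})$, or
  \item $\eps$-\MaxH in time $O((1/(2k\eps))^{\lceil k/2\rceil-c})$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $A\subset\Z$ be an instance of size $m$.

\subparagraph*{The Construction.}
In $\R^{d-1}$ let $p_0=0$, let $p_i=e_i$ for $i\in[d-1]$, and let $p_d=-(p_1+\cdots+p_{d-1})$. With $\gamma=1/(2d)$ we take
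\[
  R=\{(p_0,-a/d)\mid a\in A\}\cup\{(p_i,a)\mid i\in[d],\ a\in A\},\qquad B=R-\gamma e_d .
\]
The slabs in~\eqref{eq:slab} are now exactly the sets $\{(p,y)\mid 0\leq y-f(p)<\gamma\}$ with $f\colon\R^{d-1}\to\R$ affine. Each contains at most one red point over each $p_i$.

\subparagraph*{Showing the Equivalence.}
Given $a_0,\ldots,a_d\in A$ and an affine $f$, let $r_0=-a_0/d-f(p_0)$ and $r_i=a_i-f(p_i)$ for $i\in[d]$. As $p_0$ is the mean of $p_1,\ldots,p_d$,
\[
  a_0+\cdots+a_d=(r_1+\cdots+r_d)-d\,r_0 .
\]
If a slab contains $k$ red points, then their $r_i$ lie in $[0,\gamma)$. The integer on the left then has absolute value below $d\gamma=1/2$, so it is zero. Conversely, if the left side is zero, choose $f$ with $r_0=\cdots=r_{d-1}=0$. Then $r_d=0$ as well, and the slab contains $k$ red points. Thus $A$ has a solution if and only if $\max\phi\geq k$.

\subparagraph*{Cost of the Reduction.}
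We have $n=2km$, and again we take $\eps=1/(n+1)$ and $c\leq1$. Since $n/(2k)=m$ and $1/(2k\eps)=m+1/(2k)$, either algorithm would maximize $\phi$ in time $O(m^{\lceil k/2\rceil-c})$. The remaining work is $O(k^2m)$, which contradicts the assumption.
\end{proof}

\subsection{Sidedness Query Hardness}\label{sec:side}

We use the model of~\cite{ES95}. An algorithm is a decision tree, and each query names $d+1$ input points $q_0,\ldots,q_d$ and returns the sign of the determinant with rows $(1,q_i)$. The output specifies which input points lie in the halfspace. (If it is instead an oriented hyperplane spanned by input points, then $n$ more queries provide this information.) A query on $R\cup B$ need not be a query on $X$, so the lower bound for \AD does not transfer automatically. We therefore take Erickson's adversary~\cite{Eri99} and check that it survives the doubling of the points.

\begin{theorem}[\cite{MOP26}]\label{thm:side}
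On inputs $R,B\subset\R^d$ with $|R|=|B|=n/2$, the worst-case number of sidedness queries is $\Omega(n^d)$ for \MaxH and $\Omega(1/\eps^d)$ for $\eps$-\MaxH.
\end{theorem}

\begin{proof}
Let $\omega(t)=(t,\ldots,t^{d-1},t^{d+1})$. For any $t_0,\ldots,t_d$, the polynomial $\prod_i(t-t_i)=t^{d+1}-(\sum_it_i)\,t^d+\cdots$ vanishes at every $t_i$. Column operations and Vandermonde's formula therefore give
\begin{equation}\label{eq:curve}
  \det\big[(1,\omega(t_i))\big]_{i=0}^d=\Big(\sum_i t_i\Big)\prod_{i<l}(t_l-t_i).
\end{equation}
If $\sum_it_i=0$, the same polynomial gives a hyperplane with $w_d=1$ through all $\omega(t_i)$.

\subparagraph*{The Construction.}
Let $m=n/2$ and $s=\lfloor(m-1)/(d+1)\rfloor$, and let $L\supseteq\{-ds,\ldots,s\}$ be a set of $m$ integers. Let $\mathcal F$ be the family of $(d+1)$-subsets of $L$ with sum zero. Any $d$ elements of $[s]$ together with their negated sum form such a subset, so $|\mathcal F|\geq\binom sd=\Omega(n^d)$. For $I\in\mathcal F\cup\{\emptyset\}$, \emph{instance $I$} has a red point $\omega(t_i)$ and a blue point $\omega(t_i)-\gamma e_d$ for each $i\in L$, where
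\[
  t_i=(d+2)\,i\quad\text{if } i\in I,\qquad t_i=(d+2)\,i+1\quad\text{if } i\notin I.
\]
There are finitely many instances. So we can choose one $N$ that bounds all red coordinates, and one $\gamma\in(0,(2dN)^{-d}]$ such that replacing red points by their blue partners never changes a nonzero answer to a query.

\subparagraph*{Comparing the Instances.}
The order of the $t_i$ is the same in every instance. For a $(d+1)$-subset $J\neq I$ of $L$ we have
\[
  \sum_{i\in J}t_i=(d+2)\sum_{i\in J}i+|J\setminus I|,\qquad 1\leq|J\setminus I|\leq d+1,
\]
which is positive if $\sum_{i\in J}i\geq0$ and negative otherwise. By~\eqref{eq:curve}, a query with index set $J$ has the same nonzero answer in instances $I$ and $\emptyset$. If a query contains both points of a pair, then subtracting their rows turns its determinant into $\pm\gamma$ times a $d\times d$ Vandermonde determinant, whose sign depends only on the order of the $t_i$. Hence only queries with index set $I$ distinguish instance $I$ from instance $\emptyset$.

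\subparagraph*{Counting the Queries.}
The red points of instance $\emptyset$ are not degenerate, so its optimum is at most $d$ by the volume argument in the proof of \Cref{thm:main}. For $I\in\mathcal F$, the optimum is at least $d+1$ by~\eqref{eq:slab}. No output is correct for both. On instance $\emptyset$, a correct algorithm must therefore make a query for every $I\in\mathcal F$, which gives $\Omega(n^d)$ queries. For $\eps$-\MaxH, take the largest even $n<1/\eps$, so that the output has to be optimal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AVW26}
J.~Alman and V.~Vassilevska Williams.
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
arXiv:2610.06783, 2026.

\bibitem{CIMY26}
T.~M. Chan, R.~Itakura, Z.~Ma, and Y.~Yu.
3SUM made simpler (without matrix multiplication), $k$-SUM hypothesis refuted for odd $k$, and real 3SUM/APSP derandomized.
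arXiv:2610.42012, 2026.

\bibitem{DEM96}
D.~P. Dobkin, D.~Eppstein, and D.~P. Mitchell.
Computing the discrepancy with applications to supersampling patterns.
\emph{ACM Transactions on Graphics}, 15(4):354--376, 1996.

\bibitem{Eri99}
J.~Erickson.
New lower bounds for convex hull problems in odd dimensions.
\emph{SIAM Journal on Computing}, 28(4):1198--1214, 1999.

\bibitem{ES95}
J.~Erickson and R.~Seidel.
Better lower bounds on detecting affine and spherical degeneracies.
\emph{Discrete \& Computational Geometry}, 13:41--57, 1995. Erratum in 18:239--240, 1997.

\bibitem{FPR25}
R.~Ferreira Pinto~Jr., D.~Palit, and S.~Raskhodnikova.
Computational complexity in property testing.
arXiv:2510.05927, 2025.

\bibitem{Fis06}
L.~Fishman.
Schmidt's game on certain fractals.
arXiv:math/0606298, 2006.

\bibitem{GO95}
A.~Gajentaan and M.~H. Overmars.
On a class of $O(n^2)$ problems in computational geometry.
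\emph{Computational Geometry}, 5:165--185, 1995.

\bibitem{KTV06}
S.~Kristensen, R.~Thorn, and S.~Velani.
Diophantine approximation and badly approximable sets.
\emph{Advances in Mathematics}, 203(1):132--169, 2006.

\bibitem{MP21}
M.~Matheny and J.~M. Phillips.
Approximate maximum halfspace discrepancy.
In \emph{Proc.\ ISAAC}, 2021. arXiv:2106.13851.

\bibitem{MOP26}
A.~Munteanu, S.~Omlor, and J.~M. Phillips.
Hardness of high-dimensional linear classification.
In \emph{Proc.\ SoCG}, volume 367 of LIPIcs, article 80, 2026. arXiv:2603.19061.

\bibitem{Pet26}
K.~Petru\v{c}e\c{n}a.
On a unit ball placement problem: covering the most points in fixed dimension.
arXiv:2611.41110, 2026.

\end{thebibliography}

\end{document}
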